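\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\f}{\infty}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}

\begin{document}

\title{The Komornik--Loreti constant of an arbitrary ternary alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11A63, 37B10, 68R15, 28A80}
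\keywords{Unique expansion, ternary alphabet, critical base, Thue--Morse sequence, Sturmian sequence.}

\begin{abstract}
Given $m\in(1,2]$, let $\K(m)$ be the base at which the set of unique expansions over the alphabet $\{0,1,m\}$ becomes uncountable. Every ternary alphabet reduces to this form, and the determination of $\K(m)$ has been an open problem. We prove a formula valid for all $m$: the threshold is set by Thue--Morse--Sturmian words written in two or three blocks from an explicit list. Below $\K(m)$ all unique expansions are eventually periodic, and above it their values form a set of positive Hausdorff dimension. For the alphabet $\{0,1,3\}$ the threshold is an algebraic number, approximately $2.34369$. The proof follows the blocks that are forced by four simultaneous lexicographic conditions.
\end{abstract}

\maketitle

\section{Introduction}

Given $m\in(1,2]$ and $\be>1$, put $\ell:=m/(\be-1)$ and
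\[
\pi(u)=\pi_\be(u):=\sum_{i\ge1}u_i\be^{-i}\in[0,\ell]\qquad\text{for }u\in\{0,1,m\}^{\mathbb N}.
\]
Let $U_\be$ be the set of sequences $u$ whose value $\pi(u)$ is shared by no other sequence. An affine change of the digits does not affect uniqueness, so this covers all three-letter alphabets. For instance, $\{0,1,n\}$ with $n\ge2$ corresponds to $m=n/(n-1)$. The subject of this paper is the \emph{generalised Komornik--Loreti constant}
\[
\K(m):=\inf\{\be>1: U_\be\text{ is uncountable}\}.
\]
For two letters the threshold is the constant $\be_{KL}\approx1.787$ that Komornik and Loreti \cite{KL98} obtained from the Thue--Morse sequence.

\begin{theorem}[Glendinning and Sidorov \cite{GS01}]
Over the alphabet $\{0,1\}$, the set of numbers with a unique expansion is countable if $\be<\be_{KL}$, and has positive Hausdorff dimension if $\be>\be_{KL}$.
\end{theorem}

For three letters, the smaller threshold at which the first non-trivial unique expansion appears was found by Komornik, Lai and Pedicini \cite{KLP}; see also \cite{BS}. The value $\K(2)\approx2.536$ is again given by the Thue--Morse sequence \cite{KL02}. For general $m$, Komornik and Pedicini \cite{KP} studied the problem with one digit left out, that is, the upper bound
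\[
\LL(m):=\inf\{\be>1: U_\be\cap\{0,1\}^{\mathbb N}\text{ is uncountable}\},
\]
and Steiner \cite{St} determined $\LL(m)$ for every $m$. The problem of finding $\K(m)$ itself is recorded as unsolved, and apparently difficult, in the introduction of \cite{KSZ}.

To state our answer we need some notation. Let $V_\be$ be the set of one-sided or two-sided sequences $u$ over $\{0,1,m\}$ in which every tail $x=u_{i+1}u_{i+2}\ldots$ satisfies
\begin{align*}
&\text{(a)}\quad\pi(x)\le1\ \text{ if }u_i=0, &&\text{(b)}\quad\pi(x)\le m-1\ \text{ if }u_i=1,\\
&\text{(c)}\quad\pi(x)\ge\ell-1\ \text{ if }u_i=1, &&\text{(d)}\quad\pi(x)\ge\ell-m+1\ \text{ if }u_i=m.
\end{align*}
These sets increase with $\be$, and we put $\be_m(u):=\inf\{\be>1:u\in V_\be\}$. Following \cite{St,KSZ}, we use the substitutions
\[
L:0\mapsto0,\ 1\mapsto10,\qquad M:0\mapsto01,\ 1\mapsto10,\qquad R:0\mapsto01,\ 1\mapsto1.
\]
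Let $\xi_0:=(01)^\f0(01)^\f$ and $\xi_1:=(01)^\f1(01)^\f$ (two-sided sequences, taken up to shift), and let
\[
\HH:=\big\{\sigma(\xi_j):\sigma\in\{L,M,R\}^*,\ j\in\{0,1\}\big\}.
\]

We rewrite binary sequences in two ways. For words $p,q$, let $[p,q]$ be the morphism $0\mapsto p$, $1\mapsto q$. For words $p,q,r$, let $\Delta_{p,q,r}$ replace $t_i$ by $p$, $q$ or $r$ according as $t_i-t_{i-1}$ equals $-1$, $0$ or $1$. Write $\Delta:=\Delta_{0,1,m}$. For such a \emph{coding} $\Phi$ we set
\[
\K_\Phi(m):=\inf_{\theta\in\HH}\be_m(\Phi(\theta)).
\]
Only the extreme tails of $\Phi(\theta)$ matter here, and they are eventually periodic. So each $\be_m(\Phi(\theta))$ is a root of one of at most four explicit polynomials over $\mathbb Z[m]$.

Finally, consider the words
\begin{gather*}
w_0:=01,\qquad w_{2j+1}:=00(10)^jm11,\qquad w_{2j+2}:=00(10)^j11\qquad(j\ge0),\\
z:=0m1,\qquad e_k:=(10)^k1\quad(k\ge0),\qquad f_k:=(10)^km1\quad(k\ge1).
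\end{gather*}
They give three families of codings.
\begin{itemize}
\item $\CC_1$ consists of all $[p,q]$ and $\Delta_{p,q,r}$ formed from consecutive terms of the chain $\cdots\prec w_2\prec w_1\prec w_0$.
\item $\CC_2$ consists of all $[p,q]$ and $\Delta_{p,q,r}$ formed from consecutive terms of one of the chains $z\prec f_{k+1}\prec e_kf_{k+1}$, $k\ge1$.
\item $\CC_3$ consists of $\Delta$ and the compositions $\Delta M^n[10,110^k]$ with $n\ge0$ even and $k\ge3$.
\end{itemize}

\begin{main}\label{th:1}
For every $m\in(1,2]$ we have
\[
\K(m)=\min\big\{\K_\Phi(m):\Phi\in\{[0,1]\}\cup\CC_1\cup\CC_2\cup\CC_3\big\}.
\]
Here $\K_{[0,1]}=\LL$, and the families $\CC_1,\CC_2,\CC_3$ may be omitted unless $m$ lies in $(1.468,1.555)$, $(1.554,1.682)$, $(1.875,2]$ respectively. Moreover:
\begin{enumerate}[{\rm(i)}]
\item if $\be<\K(m)$, then every sequence in $U_\be$ is eventually periodic;
\item if $\be>\K(m)$, then $\pi(U_\be)$ has positive Hausdorff dimension.
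\end{enumerate}
\end{main}

Our second result evaluates the formula in some cases. Together with \cite{KL02,St}, it gives the threshold of every alphabet $\{0,1,n\}$ with an integer $n\ge2$.

\begin{main}\label{th:2}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item If $m\in(1,1.468]\cup[1.682,1.875]$, then $\K(m)=\LL(m)$. This includes the alphabets $\{0,1,n\}$ with $n\ge4$.
\item The threshold $\K(3/2)\approx2.34369$ of the alphabet $\{0,1,3\}$ is the only root greater than $1$ of
\[
2x^7-3x^6-3x^5-x^4-x^3-5x^2+3.
\]
\item If $m\in[1.876,1.885]$, then $\K(m)<\LL(m)$, and $\K(m)$ is the positive root of
\[
(m-1)(x^3-x^2-2)=x^2.
\]
\end{enumerate}
\end{main}

\begin{remark}\mbox{}
\begin{itemize}
\item The method resembles that of Kong and Li \cite{KoLi} on the fat Sierpinski gasket, whose digits $(0,0),(1,0),(0,1)$ project onto $0,1,m$. They impose several lexicographic conditions at once, one of them after a reflection. They then show that these force the next block, and iterate this into a Thue--Morse recursion. Their conditions share a single bound. Ours have four different bounds, and the main work is to compare them at every level of the recursion.
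\item Each term $\K_\Phi(m)$ is located by a bisection in $\HH$, in the same way as $\LL(m)$; see Remark \ref{re:bisect}. Beyond the statements above, we do not list the intervals of $m$ on which a given term is the smallest.
\end{itemize}
\end{remark}

The paper proceeds as follows. Section \ref{s2} describes $V_\be$ lexicographically, and Section \ref{s3} reduces concatenations of blocks to the set $\HH$. Sections \ref{s4} and \ref{s5} treat the cases $m-1<1/(\be-1)$ and $m-1\ge1/(\be-1)$. The two theorems are proved in Section \ref{s6}, and Section \ref{s7} contains some questions.

\section{Characterization of $V_\be$}\label{s2}

Write $b:=m-1$, $c:=\ell-1$ and $d:=\ell-b$ for the bounds in (b), (c) and (d). For a word $w$ of length $n$ and a real number $y$, put $\pi(w;y):=\sum_{i\le n}w_i\be^{-i}+y\be^{-n}$. The symbol $\prec$ denotes lexicographic order. A one-sided sequence is \emph{aperiodic} if it is not eventually periodic. A \emph{loop} is a two-sided sequence $v^\f wv^\f$ with $vw\ne wv$.

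If a one-sided sequence satisfies (a)--(d) strictly, then no digit can be raised or lowered, so it lies in $U_\be$. For $\be\le1+m$ every point of $[0,\ell]$ has an expansion, and the converse holds too (Pedicini \cite{Pe}). In particular $U_\be\subseteq V_\be$ for these bases.

Let $\mathbf a$ and $\mathbf b$ be the lexicographically largest sequences of value at most $1$ and $b$. Let $\mathbf c$ and $\mathbf d$ be the smallest sequences of value at least $c$ and $d$. The following argument goes back to Parry \cite{Pa}; compare \cite{Pe,KoLi}.

\begin{proposition}\label{pr:lex}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item A sequence belongs to $V_\be$ if and only if its tails $x$ satisfy
\[
x\preceq\mathbf a\ \text{ after }0,\qquad\mathbf c\preceq x\preceq\mathbf b\ \text{ after }1,\qquad x\succeq\mathbf d\ \text{ after }m.
\]
\item Let $x\in V_\be$ be one-sided and let $y$ be arbitrary. If $x\preceq y$ then $\pi(x)\le\pi(y)$, and if $x\succeq y$ then $\pi(x)\ge\pi(y)$.
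\end{enumerate}
\end{proposition}

\begin{proof}
The reflection $j\mapsto m-j$ turns (c) and (d) into upper conditions for the alphabet $\{0,m-1,m\}$, so we only discuss (a) and (b). Their bounds are the gaps from the digits $0$ and $1$ to the next digit. Suppose that in some sequence these bounds are exceeded by at most $s\ge0$, and let $x$ be a tail of it. If $x\prec y$, then a comparison at the first difference gives $\pi(x)\le\pi(y)+s/\be$. With $s=0$ this is (ii).

Necessity in (i) is clear. For sufficiency take the least possible $s$, and $y=\mathbf a$ or $y=\mathbf b$. Then $s\le s/\be$, so $s=0$.
\end{proof}

\begin{lemma}\label{l:slack}
Let $\be<\be'$.
\begin{enumerate}[{\rm(i)}]
\item There is $N$ with the following property. If each factor of length $N$ of $u$ occurs in a sequence of $V_\be$, then $u$ satisfies {\rm(a)--(d)} strictly in base $\be'$.
\item If $V_\be$ contains a loop or an aperiodic sequence, then there are words $r,s$ with $rs\ne sr$ all of whose concatenations satisfy {\rm(a)--(d)} strictly in base $\be'$. In particular $\dim_H\pi_{\be'}(U_{\be'})>0$.
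\end{enumerate}
\end{lemma}

\begin{proof}
Each condition says that $\sum x_i\be^{-i}$ or $\sum(m-x_i)\be^{-i}$ is at most a positive constant that does not depend on $\be$. In base $\be'$ these sums shrink at least by the factor $\be/\be'$, which gives (i).

For a loop $v^\f wv^\f$ take $r=v^N$ and $s=v^Nw$. For an aperiodic sequence, choose a word of length $N$ that occurs infinitely often, and cut the sequence where its occurrences begin. Concatenating the pieces in any order creates no new factor of length $N$. By aperiodicity, two of the pieces do not commute. In both cases $\pi_{\be'}$ maps $\{rs,sr\}^{\mathbb N}$ injectively onto a self-similar Cantor set.
\end{proof}

The loop $0^\f10^\f$ belongs to $V_{1+m}$. Hence $\K(m)\le\LL(m)\le1+m$, and
\begin{equation}\label{eq:K}
\K(m)=\inf\{\be:V_\be\text{ contains an aperiodic sequence}\}.
\end{equation}
The same holds for $\LL(m)$ with sequences over $\{0,1\}$. Assertions (i) and (ii) of Theorem \ref{th:1} follow.

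We fix some further notation:
\[
\om:=(10)^\f,\qquad F:=\pi(1^\f)=\frac1{\be-1},\qquad Q:=\pi(\om)=\frac{\be}{\be^2-1},\qquad\gamma:=\pi(1;c)=\frac\ell\be .
\]
A sequence in $V_\be$ has value at most $1/\be$ if it begins with $0$. Its value lies in $[\gamma,\ell-\gamma]$ if it begins with $1$, and is at least $\pi(m;d)=F+bF/\be$ if it begins with $m$. Also
\begin{equation}\label{eq:d}
d-\gamma=(1-1/\be)(F-b).
\end{equation}

An aperiodic sequence in $V_\be$ contains $1$ or $0m$. In the first case $c\le b$, and in the second $\pi(m;d)\le1$. Both imply $\be\ge2$, which we assume from now on. Then (a) is automatic for sequences over $\{0,1\}$. By Proposition \ref{pr:lex}, such a sequence lies in $V_\be$ if and only if its lowest tail after a $1$ has value at least $c$ and its highest has value at most $b$.

\section{Reduction to Thue--Morse--Sturmian words}\label{s3}

The first two lemmas are known in substance from the theory of Lorenz maps and of the doubling map with a hole \cite{LM,GS15,St,KSZ}. We prove them in the form we need.

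Let $t$ be an aperiodic binary sequence. Let $\Omega(t)$ be the set of limit points of its tails, with least element $\underline t$ and greatest element $\overline t$. A sequence $\theta$ is \emph{dominated} by $t$ if all its tails lie between $\underline t$ and $\overline t$. All our codings, as well as $L,M,R$, are strictly increasing on one-sided sequences (for $\Delta_{p,q,r}$, once the first symbol is fixed). In particular $\Phi(\theta)$ is a loop for each $\theta\in\HH$.

\begin{lemma}\label{l:dom}
Let $\theta$ be dominated by $t$, and let $\Phi$ be an increasing morphism. Then every tail of $\Phi(\theta)$ lies between two elements of $\Omega(\Phi(t))$ with the same first letter.
\end{lemma}

\begin{proof}
We have $0\overline t\in\Omega(t)$. Indeed, otherwise $1\overline t\in\Omega(t)$, so $\overline t=1^\f$; but then $t$ has arbitrarily long runs of ones, each preceded by $0$. A tail $0x$ of $\theta$ therefore lies between $\underline t$ and $0\overline t$, which both begin with $0$. Tails $1x$ are symmetric. A tail of $\Phi(\theta)$ has the form $s\Phi(x)$, where $jx$ is a tail of $\theta$ and $s$ is a non-empty suffix of $\Phi(j)$. The claim follows by monotonicity.
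\end{proof}

A \emph{double} is an occurrence of $00$ or $11$; overlaps are allowed. Suppose that both kinds occur infinitely often in $t$. If they eventually alternate, then they eventually begin at positions of equal parity, so $t$ ends with an image under $M$.

\begin{lemma}\label{l:adic}
Either $t$ dominates some $\theta\in\HH$, or for every $N$ there is $\theta\in\HH$ whose factors of length $N$ all occur infinitely often in $t$.
\end{lemma}

\begin{proof}
The sequence $t$ ends with $L(t')$ if $11$ occurs finitely often, with $R(t')$ if $00$ does, and with $M(t')$ if both recur and eventually alternate. Here $t'$ is again aperiodic. In the remaining case both kinds recur and, infinitely often, two consecutive doubles are equal, say to $00$. Then $\underline t\preceq00\om$ and $\overline t\succ\om$, so $t$ dominates $\xi_0$. For $11$ it dominates $\xi_1$. We repeat this with $t'$. If the process stops, Lemma \ref{l:dom} gives the first alternative.

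Otherwise we obtain substitutions $\sigma_1,\sigma_2,\ldots$. Suppose that all factors of length $k$ of $\theta$ recur in $t'$, and that $t$ ends with $\sigma(t')$. Then all factors of length $k+1$ of $\sigma(\theta)$ recur in $t$. For $L$ and $R$ this holds because the two images end in the same letter. For $M$ it is clear when $k\ge2$, and when $k=1$ all four words of length two recur in $t$. So $\theta=\sigma_1\cdots\sigma_N(\xi_0)$ gives the second alternative.
\end{proof}

\begin{lemma}\label{l:pair}
Let $\Phi$ be an increasing morphism. If $\Phi(t)\in V_\be$, where $t$ is aperiodic or a loop, then $\K_\Phi(m)\le\be$.
\end{lemma}

\begin{proof}
Let $t$ be aperiodic. In the first alternative of Lemma \ref{l:adic} we have $\Phi(\theta)\in V_\be$, by Lemma \ref{l:dom} and Proposition \ref{pr:lex}. In the second, Lemma \ref{l:slack}(i) gives $\K_\Phi(m)\le\be'$ for all $\be'>\be$. If $t=v^\f wv^\f$, apply this in a base $\be'>\be$ to an aperiodic concatenation of $v^N$ and $v^Nw$, with $N$ large.
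\end{proof}

In particular $\K_{[0,1]}=\LL$. A \emph{block tail} of a concatenation of words is a tail that starts at the beginning of one of these words.

\begin{lemma}\label{l:chain}
Take one of the chains defining $\CC_1$ or $\CC_2$. Let $I$ be a closed lexicographic interval such that every concatenation of words of the chain with all block tails in $I$ belongs to $V_\be$. If there is an aperiodic concatenation $u$ with all block tails in $I$, then $\K_\Phi(m)\le\be$ for a coding $\Phi$ formed from consecutive terms of the chain.
\end{lemma}

\begin{proof}
Suppose that two consecutive words of the chain lie strictly between two words used in $u$. Then all their concatenations have block tails in $I$, and Lemma \ref{l:pair} applies. It also applies if $u$ eventually uses only two consecutive words.

So we may assume that $u$ uses only three consecutive words $p\prec q\prec r$, and that $p$ and $r$ recur. If some $pq^jp$ occurs, then $pq^\f$ and $q^\f$ lie in $I$. Hence $q^\f pq^\f\in V_\be$, and Lemma \ref{l:pair} applies. The case $rq^jr$ is symmetric.

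Otherwise $p$ and $r$ alternate, so $u=\Phi(t)$ with $\Phi=\Delta_{p,q,r}$ and $t$ aperiodic. If $t$ dominates $\theta$, then the block tails of $\Phi(\theta)$ lie between $\Phi(1\underline t)$ and $\Phi(0\overline t)$. These are limits of block tails of $u$, so $\Phi(\theta)\in V_\be$. In the second alternative of Lemma \ref{l:adic} we use Lemma \ref{l:slack}(i).
\end{proof}

\begin{remark}\label{re:bisect}
Order $\HH$ recursively by $L\HH<\xi_0<M\HH<\xi_1<R\HH$. The lowest and the highest tail of $\theta$ both increase weakly along this order. For an increasing morphism $\Phi$, the least base in which $\Phi(\theta)$ satisfies (a) and (b) therefore increases, and the least base for (c) and (d) decreases. As $\be_m(\Phi(\theta))$ is the larger of the two, $\K_\Phi(m)$ is found by moving left when the first is larger and right otherwise. For $\Delta_{p,q,r}$ one does this with the morphisms $\Delta_{p,q,r}M^nL$ and $\Delta_{p,q,r}M^nR$.
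\end{remark}

\section{Description of $V_\be$ when $b<F$}\label{s4}

In this section we assume $b<F$ and $c>0$. The second inequality holds whenever $\be<\LL(m)$.

\begin{lemma}\label{l:local}
The words $1m$ and $m0$ do not occur in $V_\be$. If $0m^j1$ occurs with $j\ge1$, then $\be^jc\le b$ and $\gamma\le b$. A tail following $0m1$ has value in $[d',a']$, where
\[
d':=\be\gamma-(\be-1)b,\qquad a':=b-(\be^3-\be)(\gamma-Q).
\]
\end{lemma}

\begin{proof}
We have $\pi(m;d)>F>b$, and $d>\gamma>1/\be$ by \eqref{eq:d}. This excludes $1m$ and $m0$. A tail after $0m^j$ has value at least $\ell-b$ by (d), and at most $\ell-\be^jc$ by (a). If it begins with $1$, its value is at most $\ell-\gamma$. Finally, $d'$ and $a'$ solve $\pi(1;d')=d$ and $\pi(m1;a')=1$.
\end{proof}

Suppose now that $\be<\LL(m)$ and that $u\in V_\be$ is aperiodic. Then $m$ recurs in $u$, so $b\ge\gamma>1/\be$. No loop over $\{0,1\}$ lies in $V_\be$. The extreme tails after a $1$ are $00\om$ and $0\om$ for $\xi_0$, and they are $0\om$ and $\om$ for $\xi_1$. Hence
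\begin{equation}\label{eq:cases}
\text{either}\qquad b<Q<\be^2c,\qquad\text{or}\qquad Q\le b\ \text{ and }\ Q<\be c.
\end{equation}
In both cases $\be^2c>b$, because $\be Q>F$. So, apart from an initial run, $m$ occurs only in $0m1$.

\subsection{Description of $V_\be$ for $b<Q$}

\begin{proposition}\label{pr:I}
Let $\be<\LL(m)$ and $b<Q$. If $V_\be$ contains an aperiodic sequence, then $1.468<m<1.555$ and $\K_\Phi(m)\le\be$ for some $\Phi\in\CC_1$.
\end{proposition}

The next lemma does not require $\be<\LL(m)$.

\begin{lemma}\label{l:w}
Let $b<Q<\be^2c$ and $I:=\{x:\mathbf c\preceq x,\ 1x\preceq\mathbf b\}$.
\begin{enumerate}[{\rm(i)}]
\item Every aperiodic $u\in V_\be$ ends with a concatenation of the words $w_j$ whose block tails lie in $I$.
\item If $\gamma\le b$, then every concatenation of the $w_j$ with block tails in $I$ belongs to $V_\be$.
\end{enumerate}
\end{lemma}

\begin{proof}
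(i) By Lemma \ref{l:local} we may assume that $m$ occurs only in $0m1$. So a tail after $0$ has value at most $\pi(m1;b)=m(\be+1)/\be^2$. An occurrence of $m10$ would give $d'\le m(\be+1)/\be^3$. Dividing by $m$ and using $b/m<Q/(1+Q)$, we would get
\[
\frac1{\be-1}-\frac{\be+1}{\be^3}<\frac{\be(\be-1)}{\be^2+\be-1}.
\]
The left side decreases and the right side increases. At $\be=2.39$ they are about $0.4711$ and $0.4678$, so $\be>2.39$. But our hypothesis reads
\begin{equation}\label{eq:mI}
\be-1+\frac1{\be^2+\be}<m<1+Q,
\end{equation}
and this fails for $\be\ge2.39$. Thus $m$ occurs only in $0m11$.

By Proposition \ref{pr:lex}(ii), the tails after a $1$ lie strictly between $00\om$ and $\om$. Hence $11$ is followed by some $(01)^i00$, and $100$ is followed by some $(10)^j11$ or $(10)^jm11$. Since $u$ is aperiodic, $11$ occurs, and from there on $u$ is a concatenation of the $w_j$.

Each block tail $x$ follows a $1$, so $x\succeq\mathbf c$. If it follows $11$, then $1x\preceq\mathbf b$. If it follows $w_0$, it is smaller than the preceding block tail. So all block tails lie in $I$.

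(ii) A tail after a $1$ is a block tail $x$, or it is $1x$, or it lies inside some $w_j$ with $j\ge3$ and begins with $01$ or $0m$. In the last case it lies between $x$ and $1x$, where $x$ is the block tail beginning with that $w_j$. So all these tails lie between $\mathbf c$ and $\mathbf b$.

From $\gamma\le b<Q$ we get $a'\ge b$ and $d'\le\gamma$. Hence $m1\mathbf b\preceq\mathbf a$ and $11\mathbf c\succeq\mathbf d$. This gives the conditions after $0$ and $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:I}]
The coding is provided by \eqref{eq:cases} and Lemmas \ref{l:w} and \ref{l:chain}. The inequalities $\gamma\le b$ and $\gamma<Q$ read
\[
\frac{\be^2-\be}{\be^2-\be-1}\le m<\frac{\be^2}{\be+1}.
\]
Together with \eqref{eq:mI}, this gives an increasing and a decreasing bound on each side of $m$. Both lower bounds exceed $1.468$ at $\be=2.3402$, and both upper bounds are less than $1.555$ at $\be=2.247$.
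\end{proof}

\subsection{Description of $V_\be$ for $Q\le b<F$}

\begin{proposition}\label{pr:II}
Let $\be<\LL(m)$ and $Q\le b<F$. If $V_\be$ contains an aperiodic sequence $u$, then $1.554<m<1.682$ and $\K_\Phi(m)\le\be$ for some $\Phi\in\CC_2$.
\end{proposition}

We keep these hypotheses throughout the subsection. By \eqref{eq:cases},
\[
G:=\gamma-Q=\be^{-2}(\be c-Q)>0,\qquad H:=b-Q\ge G.
\]
Thus $\be^2/(\be+1)<m<\be/(\be-1)$, which gives $\be<1+\sqrt2$. Since $c>\be^{-2}$, the word $100$ does not occur.

\begin{lemma}\label{l:loc2}
The word $m101$ does not occur in $u$. Moreover $H\ge(\be^3-\be+1)G$ and $1.554<m<1.682$.
\end{lemma}

\begin{proof}
Put $\tau_j:=1/(\be^{j+1}-1)$, so that $\pi((1^j0)^\f)=F-\tau_j$. Put $B:=F-b$ and $C:=F-\be c$. The loop $(1^j0)^\f1(1^j0)^\f$ is not in $V_\be$, so
\begin{equation}\label{eq:tau}
\text{there is no }j\ge1\text{ with }B\le\tau_j\le C.
\end{equation}
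Note that $0<B\le\tau_1$ and $\tau_j/\tau_{j+1}<\be+1/\be$. Taking the largest $j$ with $B\le\tau_j$, we get $C<(\be+1/\be)B$. An occurrence of $m101$ would give $d'\le\pi(01;b)$. This rearranges to $C\ge(\be^2-\be+1/\be)B$, which is impossible for $\be\ge2$.

As $u$ does not end with $(m10)^\f$, the word $m11$ occurs. Hence $\gamma\le a'$, that is, $H\ge(\be^3-\be+1)G$.

If $B\le\tau_2$, then $C<\tau_2$ by \eqref{eq:tau}, so $G>\be^{-2}(\tau_1-\tau_2)$. Then
\[
H>\frac{\be^3-\be+1}{\be^2+\be+1}\,\tau_1\ge\tau_1=F-Q,
\]
contrary to $b<F$. So $m<1+\pi((110)^\f)$. Also $\be c\le b$ by Lemma \ref{l:local}, which means $m\le(\be-1)^2$. One bound decreases and the other increases, and both are below $1.682$ at $\be=2.2967$. In the same way, the lower bounds $1+Q$ and $\be^2/(\be+1)$ both exceed $1.554$ at $\be=2.247$.
\end{proof}

A tail of $u$ that begins with $1$ has value at least $\gamma>Q$. So it begins with some $e_j1$ or $f_j$. After $m1$ comes either $1$ or $z$. Starting after an occurrence of $m1$, we can therefore write $u$ as a concatenation of the blocks
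\[
z\prec\cdots\prec f_3\prec e_2\prec f_2\prec e_1\prec f_1\prec e_0,
\]
in which $z$ never follows a block $e_j$. For the order, $e_j$ is read together with the $1$ that follows it.

With $\kappa:=1/(\be^2+\be)$ we have
\[
\pi(e_j;Q+y)=Q+\be^{-2j}(\kappa+y/\be),\qquad h_j:=\pi(e_j^\f)-Q=\frac{\kappa\be}{\be^{2j+1}-1}.
\]
Let $k$ be least with $h_k\le H$. Then $k\ge1$, as $h_0=F-Q$. Since $h_{k-1}/h_k\le\be^2+\be+1\le H/G$, we also have $G\le h_k$. Put
\[
e:=e_k,\qquad f:=f_{k+1},\qquad\eta:=\be^{-2k}\kappa .
\]
Neither of the loops $e^\f e_{k\pm1}e^\f$ lies in $V_\be$, so
\begin{equation}\label{eq:window}
\gamma>\pi(e_{k+1}e^\f),\qquad b<\pi(e_{k-1}e^\f)=Q+\be^2h_k.
\end{equation}
Hence the only possible blocks are $z,e_{k+1},f,e,f_k$ and $e_{k-1}$. Finally, $b\ge Q$ gives
\begin{equation}\label{eq:md}
\pi(m;d)-Q\ge F+QF/\be-Q=\frac{\kappa\be^2}{(\be-1)^2}.
\end{equation}

\begin{lemma}\label{l:zf}
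Suppose $a'\ge Q+\eta$. Then every concatenation of $z,f,ef$ with block tails in $I:=\{x:m1x\preceq\mathbf a,\ 1x\succeq\mathbf d\}$ belongs to $V_\be$. If moreover $m1ef^\f\preceq\mathbf a$, then $f^\f ef^\f\in V_\be$.
\end{lemma}

\begin{proof}
The conditions after $0$ and $m$ hold by the definition of $I$. The tails after a $1$ are smaller than $e^\f\preceq\mathbf b$. They are at least $0(10)^km\mathbf d$, and by \eqref{eq:md} this sequence has value at least $c$ provided $G\le\eta/(\be-1)^2$. By \eqref{eq:window},
\[
G=\frac{H-(a'-Q)}{\be^3-\be}<\frac{\be^5-\be^3+1}{(\be^3-1)(\be^3-\be)}\,\eta\le\frac{\eta}{(\be-1)^2}.
\]
The last step is the inequality $\be^5-\be^3+1\le\be^4+2\be^3+2\be^2+\be$, which follows from $\be^2<2\be+1$.

The block tails of $f^\f ef^\f$ lie between $f^\f$ and $ef^\f$. Lemma \ref{l:loc2} gives $d'<Q\le\pi(f^\f)$, so $1f^\f\succeq\mathbf d$. This proves the last claim.
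\end{proof}

\begin{lemma}\label{l:eplus}
If the block $e_{k+1}$ occurs in $u$, then $a'\ge Q+\eta$ and $m1ef^\f\preceq\mathbf a$.
\end{lemma}

\begin{proof}
The tail after $e_{k+1}$ has value at most $b$, so
\begin{equation}\label{eq:G}
\gamma\le\pi(e_{k+1};b),\qquad\text{that is,}\qquad G\le\be^{-2}\eta+\be^{-2k-3}H.
\end{equation}
By \eqref{eq:window} this tail is greater than $e^\f$. So some block tail $x$ begins with $f_k$ or $e_{k-1}$, and $\pi(x)\le b$.

Case I: $k\ge2$. Then $\be^2/(\be+1)<m<1+\pi(e_1e_2^\f)$. At $\be=2.27$ the two bounds are about $1.5758$ and $1.5732$, so $\be<2.27$. From $x$ and \eqref{eq:md} we get $H\ge\be^2\eta/(\be-1)^2>3.19\eta$. Then \eqref{eq:G} gives
\[
a'-Q\ge\tfrac{15}{16}H-(\be-1/\be)\eta>1.16\eta>\tfrac{32}{31}\eta\ge h_k.
\]
Hence $m1ef^\f\prec m1e^\f\preceq\mathbf a$.

Case II: $k=1$. Now \eqref{eq:G} reads
\[
m\le\mu_1(\be):=\frac{1+\be^{-2}}{F-\be^{-4}}.
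\]
If $x$ begins with $f_1z$, then $d\le\pi(10;1)$. Otherwise $b\ge\pi(x)\ge\pi(10m1;\gamma)$; when $x$ begins with $11$, this uses $\pi(0m1;\gamma)\le1/\be\le\gamma$. The two alternatives read
\[
m\ge\mu_2(\be):=1+\frac1{\be^2(\be-2)}\qquad\text{and}\qquad m\ge\mu_3(\be):=\frac{1+\be^{-1}+\be^{-4}}{1-\be^{-3}-F\be^{-5}}.
\]
The function $\mu_1$ increases, while $\mu_2$ and $\mu_3$ decrease. At $\be=2.301$ their values are about $1.6220$, $1.6275$ and $1.6228$. So $\be>2.301$. Next,
\[
\be-m\ge\be-\mu_1(\be)=\frac{\be^4-\be^3+\be}{\be^4-\be+1}.
\]
The right side increases for $\be\ge2$, and it is about $0.67900$ at $2.301$. On the other hand,
\[
\pi(1ef^\f)=\pi\big(1101(1010m1)^\f\big)
\]
decreases in $\be$ and increases in $m$. At $(\be,m)=(2.301,1.682)$ it is about $0.67887$. Thus $\pi(1ef^\f)<\be-m$, that is, $\pi(m1ef^\f)<1$. In particular $a'>\pi(ef^\f)\ge Q+\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:II}]
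The range of $m$ is given by Lemma \ref{l:loc2}. If $f^\f ef^\f\in V_\be$, we apply Lemma \ref{l:pair} to $[f,ef]$. So assume that this loop is not in $V_\be$. By Lemmas \ref{l:zf} and \ref{l:eplus}, the block $e_{k+1}$ does not occur.

Consider the block tails of $u$ that follow $m1$. If they all begin with $z$ or $f$, then $u$ is a concatenation of these two words, and Lemma \ref{l:pair} applies. Otherwise one of them exceeds $e\om$, and so $a'\ge\pi(e\om)=Q+\eta$. By Lemma \ref{l:zf} they are all smaller than $ef^\f$. As $e$ is followed by neither $z$ nor $e_{k+1}$, each of them begins with $z$, $f$ or $ef$. So $u$ is a concatenation of these three words, and Lemmas \ref{l:zf} and \ref{l:chain} apply.
\end{proof}

\section{Admissible words in $V_\be$ when $b\ge F$}\label{s5}

In this section we assume $b\ge F$, and we put $\ep:=2-m$.

\begin{proposition}\label{pr:III}
Let $\be<\LL(m)$ and $b\ge F$. If $V_\be$ contains an aperiodic sequence, then $\K_\Phi(m)\le\be$ for some $\Phi\in\CC_3$.
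\end{proposition}

We first show that the problem becomes a binary one.

\begin{lemma}\label{l:alt}
If $\be<\LL(m)$, then $m>\be-1+1/\be$, and every aperiodic $u\in V_\be$ ends with $\Delta(t)$ for an aperiodic binary sequence $t$.
\end{lemma}

\begin{proof}
The loop $1^\f01^\f$ is not in $V_\be$. So $\pi(01^\f)<c\le d$, and the first of these inequalities is the stated one. By reflection,
\[
\pi(m1^\f)\ge\ell-\pi(01^\f)>1\ge b.
\]
Hence an $m$ preceded by $0$ or $1$ is followed by some $1^i0$, and a $0$ preceded by $1$ or $m$ is followed by some $1^jm$. The letters $m$ and $0$ therefore alternate.
\end{proof}

The next three lemmas use only $\be\ge2$ and $b\ge F$. A \emph{step} of a binary sequence $t$ is a position $i$ with $t_{i-1}\ne t_i$. It is a \emph{rise} if $t_i=1$, and a \emph{fall} otherwise. Its \emph{context} is $t_{i-2}t_{i-1}t_i$. Its \emph{signature} is $t_it_{i+1}\ldots$ for a rise, and the complement of this sequence for a fall. Thus signatures begin with $1$.

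For a signature $x$, let $P(x):=\pi(\Delta(0x))$. Let $\rho(x)$ be the sum of $\be^{-i}$ over the positions where $\Delta(0x)$ has the letter $1$. Then $0\le\rho\le F/\be\le1/2$, and for the complement $\bar x$ of $x$ we have
\[
\ell-\pi(\Delta(1\bar x))=P(x)-\ep\rho(x).
\]
Conditions (a)--(d) correspond to the following sets of signatures:
\[
\sA:=\{P\le1\},\quad\sB:=\{P\le1-\ep\},\quad\sC:=\{P-\ep\rho\le1\},\quad\sD:=\{P-\ep\rho\le1-\ep\}.
\]
They are nested:
\begin{equation}\label{eq:nest}
\sB\subseteq\sD\subseteq\sA\subseteq\sC.
\end{equation}

\begin{lemma}\label{l:sig}
The function $P$ is non-decreasing, and the four sets are lexicographic initial segments. We have $\Delta(t)\in V_\be$ if and only if the steps of $t$ with context $001$, $010$, $101$, $110$ have their signatures in $\sB$, $\sD$, $\sA$, $\sC$ respectively.
\end{lemma}

\begin{proof}
The number $y(t):=\pi(\Delta(t))-F$ is an alternating series with decreasing terms. So it lies in $[0,b/\be]$ if $t$ begins with $0$, and in $[-1/\be,0]$ if $t$ begins with $1$. Since $b\ge F$ and $m\le\be$,
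\[
y(00\ldots)\le\frac b{\be^2}\le\frac b\be-\frac1{\be^2}\le y(01\ldots),\qquad y(10\ldots)\le\frac b{\be^2}-\frac1\be\le-\frac1{\be^2}\le y(11\ldots).
\]
Hence $P$ and $P-\ep\rho$ are non-decreasing.

The stated conditions are (a) and (b) for tails beginning with $m$, and (c) and (d) for tails beginning with $0$. We check that they imply the rest. As $c\le d\le F\le b\le1$, the upper conditions can fail only for tails $1^jm\ldots$, and the lower ones only for tails $1^j0\ldots$. For $j\ge1$ the former have value at most $b$. The latter have value at least $\gamma$, and $\gamma\ge d$ by \eqref{eq:d}.
\end{proof}

Let $\phi(x):=1M(x)$. A step of $t$ with signature $x$ gives a step of $M(t)$ with signature $\phi(x)$, whose context has the first letter complemented. All other steps of $M(t)$ have signatures beginning with $10$. Put $\sA_n:=\phi^{-n}(\sA)$, and define $\sB_n,\sC_n,\sD_n$ likewise. These are initial segments nested as in \eqref{eq:nest}. We call $t$ \emph{$n$-admissible} if its signatures lie in the following sets.
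\[
\begin{array}{c|cccc}
\text{context}&001&010&101&110\\\hline
n\text{ even}&\sB_n&\sD_n&\sA_n&\sC_n\\
n\text{ odd}&\sA_n&\sC_n&\sB_n&\sD_n
\end{array}
\]

\begin{lemma}\label{l:level}
If $\Delta M^n(t)\in V_\be$, then $t$ is $n$-admissible. If $\sB_n\ne\emptyset$, the converse holds for two-sided $t$.
\end{lemma}

\begin{proof}
The steps of $M^n(t)$ that do not come from steps of $t$ have signatures $\phi^j(10\ldots)$ with $j<n$. Every image of $\phi$ begins with $11$. So these signatures are smaller than every $\phi^n(x)$, and they lie in $\sB$ when $\sB_n\ne\emptyset$. Now apply Lemma \ref{l:sig}.
\end{proof}

The order \eqref{eq:nest} alone is not enough. We also need to know how far apart the four bounds are.

\begin{lemma}\label{l:gap}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item Let $n$ be even. If $\om\in\sB_n$, $110^\f\in\sD_n$ and $1110^\f\in\sC_n$, then $1\om\in\sA_n$.
\item Let $n$ be odd. If $1^\f\notin\sA_n$ and $110^\f\in\sD_n$, then $\om\in\sB_n$.
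\item Let $n$ be odd, and let $11010^\f\in\sA_n$ and $\om\notin\sB_n$. Then $(110)^\f\in\sC_n$. If also $(100)^\f\notin\sB_n$, then $11101^\f\in\sC_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g:=\be^{-2^n}$. Let $r_g(x)$ and $s_g(x)$ be the sums of $g^i$ over the rises and over the falls of $0x$. We claim that, up to an additive constant, $P(\phi^n(x))$ equals
\[
P_n(x):=\mu\,r_g(x)-\nu\,s_g(x),\qquad\text{where }\mu-\nu=(-1)^{n+1}\ep.
\]
For $n=0$ this holds with $\mu=b$ and $\nu=1$. For the induction step put
\[
S:=\sum_{i\ge1}x_ig^{2i}=\frac{r_{g^2}(x)-s_{g^2}(x)}{1-g^2}.
\]
Listing the steps of $0\phi(x)=M(0x)$, we find that, up to constants,
\[
r_g(\phi(x))=(1-g)S-r_{g^2}(x),\qquad s_g(\phi(x))=(g-g^2)S-r_{g^2}(x).
\]
So the new coefficients are $\nu'=(\mu-\nu g)/(1+g)$ and $\mu'=\nu'+\nu-\mu$. This proves the claim.

Thus there is $T$ with $\sA_n=\{P_n\le T\}$ and $\sB_n=\{P_n\le T-\ep\}$. Also $P_n\le T-\ep/2$ on $\sD_n$, and $P_n\le T+\ep/2$ on $\sC_n$. For $n\ge1$ we have $g\le1/4$ and $\rho\circ\phi^n\ge\be^{-2}\ge g$, so $\sC_n\supseteq\{P_n\le T+g\ep\}$. Monotonicity of $P_n$ gives $\mu,\nu\ge0$, and comparing $101^\f$ with $110^\f$ gives $\mu g\le\nu(1-g)$. With $\lambda:=(\nu-\mu g)/(1-g^2)$ we have
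\[
P_n(1^j0^\f)=\mu g-\nu g^{j+1},\qquad P_n(\om)=\mu g-\lambda g^2,\qquad P_n(1\om)=\mu g-\lambda g^3.
\]

(i) We have $(1+g)^2\le2$. For $n\ge2$ this is clear. For $n=0$, the condition $\om\in\sB$ reads $mQ\le m-1$, so $Q\le1/2$ and $\be\ge1+\sqrt2$. As $\mu\le\nu$, we get $\lambda\ge\nu/(1+g)\ge\nu(1+g)/2$. Averaging the conditions for $\sD_n$ and $\sC_n$ gives
\[
T\ge\mu g-\nu g^3(1+g)/2\ge P_n(1\om).
\]

(ii) From $\mu g-\nu g^3\le T-\ep/2<\mu g-\ep/2$ we get $\ep<2\nu g^3$. Hence $\mu\le2\nu$ and $\lambda\ge\nu(1-2g)\ge2\nu g$. So $T-\ep\ge\mu g-2\nu g^3\ge P_n(\om)$.

(iii) Let $y:=11010^\f$, so that $P_n(y)=\mu g-\nu g^3+\mu g^4-\nu g^5$. If $x\notin\sB_n$, then $\ep>P_n(y)-P_n(x)$. Therefore $w\in\sC_n$ whenever
\begin{equation}\label{eq:test}
P_n(w)-P_n(y)\le g\big(P_n(y)-P_n(x)\big).
\end{equation}
Note that $\mu\ge\nu$. For $x=\om\prec10110^\f$ and $w=1101^\f\succ(110)^\f$, the left side is $\nu g^5$, and
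\[
P_n(y)-P_n(x)\ge\nu g^2-\nu g^3-\mu g^3+\mu g^4\ge\nu g^4.
\]
For $x=(100)^\f$ and $w=11101^\f$, the left side is $\nu g^3-(\mu+\nu)g^4(1-g)$, and
\[
P_n(y)-P_n(x)\ge\nu g^2-\nu g^3-\mu g^7.
\]
Here \eqref{eq:test} follows from $\nu g\le\mu(1-g-g^4)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:III}]
Suppose that $u\in V_\be$ is aperiodic and that $\K_\Phi(m)>\be$ for all $\Phi\in\CC_3$. We show by induction that, for each $n$, the sequence $u$ ends with $\Delta M^n(t)$ for an aperiodic $t$. For $n=0$ this is Lemma \ref{l:alt}. We discard finite prefixes freely.

The maps $\Delta M^nL$, $\Delta M^nR$ and $\Delta M^n[10,110^k]$ are increasing morphisms, because in each case the two binary blocks end in the same letter. On two-sided sequences $[10,1100]$ agrees with $ML$ up to shift. So Lemmas \ref{l:pair} and \ref{l:level} give the following.

\begin{quote}
$(*)$ Let $t'$ be aperiodic with $\Delta M^n(t')\in V_\be$, or let $t'$ be an $n$-admissible loop and $\sB_n\ne\emptyset$. Then $t'$ contains both $00$ and $11$. If $n$ is even, then $t'$ is not a concatenation of $10$ and $110^k$ for a fixed $k\ge2$.
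\end{quote}

Assume the claim at level $n$. By $(*)$, both kinds of double recur in $t$. We must show that they eventually alternate. Look at a place where the kind of double changes. It shows that the contexts $001$ and $110$ both occur with signatures greater than $\om$. If two consecutive doubles are equal, then some signature exceeds $1\om$; it belongs to a rise if the doubles are $11$.

Case I: $n$ is even. Then $\om\in\sB_n$. If $1\om\in\sA_n$, then $\xi_1$ is $n$-admissible, against $(*)$. So
\begin{equation}\label{eq:notA}
1\om\notin\sA_n,
\end{equation}
and the double after a $11$ is always $00$. For $k\ge2$ let $\theta_k:=(10)^\f110^k(10)^\f$. This loop has a rise with context $101$ and signature $110^k\om$, and a fall with context $110$ and signature $1^k(01)^\f$. Its other signatures are at most $\om$, or they begin with $10$ and have context $101$. By $(*)$ it is not $n$-admissible, so
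\begin{equation}\label{eq:thetak}
110^k\om\notin\sA_n\qquad\text{or}\qquad1^k(01)^\f\notin\sC_n.
\end{equation}

Suppose that neither $0011$ nor $0100$ recurs. Then $t$ is a concatenation of blocks $110^k(10)^j$ with $k\ge2$ and $j\ge1$. By $(*)$, two values $k<k'$ occur. The first gives $110^k\om\in\sA_n$, and the second gives $1^k(01)^\f\in\sC_n$. This contradicts \eqref{eq:thetak}.

So $0011$ or $0100$ recurs, and hence $110^\f\in\sD_n$. By Lemma \ref{l:gap}(i) and \eqref{eq:notA}, neither $000$ nor $111$ occurs. Suppose that two consecutive doubles are $00$. Then $1\om\in\sC_n$. The second of these doubles begins at a fall with context $010$, whose signature $x\in\sD_n$ begins with $110$. Either $x$ begins with $1101$, or it begins with $1100$. In the latter case $t$ continues with $0011$ and the next double is $00$, so $x$ begins with some $1100(10)^j11$. In both cases $x\succ1100\om$. This contradicts \eqref{eq:thetak} for $k=2$. So the doubles alternate.

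Case II: $n$ is odd. By \eqref{eq:notA} at level $n-1$ we have $1^\f\notin\sA_n$. Suppose that the doubles do not eventually alternate. Then $1\om\in\sC_n$. If $\om\in\sB_n$, then $\xi_0$ is $n$-admissible, against $(*)$. So $\om\notin\sB_n$, and Lemma \ref{l:gap}(ii) shows that $1100$ does not occur. Hence every run of two or more ones is followed by $01$. It follows that $\sB_n\ne\emptyset$ and $11010^\f\in\sA_n$.

By Lemma \ref{l:gap}(iii), one of two things happens. Either $(100)^\f\in\sB_n$ and $(110)^\f\in\sC_n$, and then the loop $(100)^\f10(100)^\f$ is $n$-admissible. Or $11101^\f\in\sC_n$, and then $(100)^\f1000(100)^\f$ is $n$-admissible. Neither loop contains $11$, which contradicts $(*)$.

This completes the induction. At every level, all four words of length two recur in $t$. So every factor of length $2^n$ of $\Delta M^n(\xi_0)$ occurs in $u$. Lemma \ref{l:slack}(i) now gives $\K_\Delta(m)\le\be$, a contradiction.
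\end{proof}

\section{Proof of Theorems \ref{th:1} and \ref{th:2}}\label{s6}

Let $\delta(m)$ be the positive root of $(m-1)(x^3-x^2-2)=x^2$. It decreases with $m$. The condition $(100)^\f\in\sD$ says that $\pi((0m1)^\f)\ge d$, and this is equivalent to $\be\ge\delta(m)$.

\begin{lemma}\label{l:delta}
Let $b\ge F$ and $\be<\LL(m)$, and suppose that $V_\be$ contains an aperiodic sequence. Then $m>1.875$. If $m\le1.885$, then $\be\ge\delta(m)$.
\end{lemma}

\begin{proof}
Assume $m\le1.885$, and take $t$ from Lemma \ref{l:alt}. From $m>\be-1+1/\be$ we get $\be<2.483$. Then $1/(1-Q)>1.92>m$, so $\om\notin\sB$. As $\rho(\om)=0$, also $\om\notin\sD$. If $00$ and $11$ both recurred in $t$, we would have $\om\in\sB$. If only $00$ recurred, then $0100$ would recur and we would have $\om\in\sD$. So we may assume that $00$ does not occur.

Next, $1110^\f\in\sA$ would mean $m\le\be-F+\be^{-3}$. This would give $F+1/\be-\be^{-3}<1$, which is false for $\be\le2.5$. So $t$ is a concatenation of $10$ and $110$, and both recur. The fall in a block $10$ that is followed by $110$ has context $010$ and signature at least $(100)^\f$. Hence $\be\ge\delta(m)$.

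For $m\le1.875$ this is impossible, since then $\be<2.4702$ and $\delta(m)>2.4705$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Assertions (i) and (ii) were proved in Section \ref{s2}. Each $\Phi(\theta)$ is a loop, so $\K(m)\le\K_\Phi(m)$ by Lemma \ref{l:slack}. If $\K(m)=\LL(m)$, there is nothing more to prove.

Otherwise fix $\be_1$ with $\K(m)<\be_1<\LL(m)$. By \eqref{eq:K}, for each $\be\in(\K(m),\be_1)$ one of Propositions \ref{pr:I}, \ref{pr:II} and \ref{pr:III} provides a coding with $\K_\Phi(m)\le\be$. The ranges of $m$ come from the first two propositions and Lemma \ref{l:delta}. This proves the formula with an infimum in place of the minimum. It remains to show that finitely many codings suffice.

Suppose that infinitely many $\Phi\in\CC_1$ had $\K_\Phi(m)<\be_1$. By compactness $V_{\be_1}$ would contain $100\om$, and hence $\xi_0$. For $\CC_2$ it would contain $1\om$, and hence $\xi_1$. Both contradict $\be_1<\LL(m)$.

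For $\CC_3$ we may assume $\K(m)<\K_\Delta(m)$ and take $\be_1<\K_\Delta(m)$. The proof of Proposition \ref{pr:III} uses $\Delta M^n[10,110^k]$ with $k\ge3$ only when
\[
\om\in\sB_n,\qquad1\om\notin\sA_n,\qquad1110^\f\in\sC_n.
\]
The last two conditions give $\ep>0$. The first two give $\ep<2^{1-2^n}$, because $\phi^n(\om)$ and $\phi^n(1\om)$ share their first $2^n$ letters. So $n$ is bounded in terms of $m$. If infinitely many $k$ were used for one $n$, then in base $\be_1$ we would have $1^\f\in\sC_n$ and $\sB_n\ne\emptyset$. So $\Delta M^n(1^\f0^\f)\in V_{\be_1}$. This sequence is $1^\f01^\f$ for $n=0$, and $\Delta M^{n-1}(\xi_0)$ for $n\ge1$. Both are excluded by the choice of $\be_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
(i) This is contained in Theorem \ref{th:1}.

(ii) Let $m=3/2$. Condition (c) for the tail $w_2w_1^\f=0011(00m11)^\f$ reads, after reflection,
\[
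\pi\big(3311(33011)^\f\big)\le2.
\]
It holds exactly for $\be\ge\be_0$, where $\be_0\approx2.34369$ is the root in the statement. For $2.34\le\be\le\be_0$ we have $\gamma\le b<Q<\be^2c$, so Lemma \ref{l:w} applies.

In base $\be_0$ we have $\pi(1w_1^\f)\approx0.4976<b$. Hence the loop $w_1^\f w_2w_1^\f$ lies in $V_{\be_0}$, and $\K(3/2)\le\be_0$.

Conversely, let $2.34\le\be\le\be_0$ and let $u\in V_\be$ be aperiodic. Since $\pi(101;c)>0.51>b$, the word $w_0$ cannot follow $11$. So $u$ ends with a concatenation of the $w_j$ with $j\ge1$, and some $j\ge2$ is used. The corresponding block tail is at most $w_2w_1^\f$. By Proposition \ref{pr:lex}(ii) we get $c\le\pi(w_2w_1^\f)$, that is, $\be\ge\be_0$.

(iii) Here $2.46<\delta(m)<2.47$. For $\be\le2.47$ we have $m>\be-1+1/\be$, that is, $\pi(01^\f)<c$. So no binary sequence in $V_\be$ contains $10$, and $\LL(m)\ge2.47$. Propositions \ref{pr:I} and \ref{pr:II} and Lemma \ref{l:delta} now give $\K(m)\ge\delta(m)$.

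Let $\be=\delta(m)$. Then $b\ge F$ and $(100)^\f\in\sD$. Also $m<1.888<\be-\be^{-1}-\be^{-2}$, which gives $(110)^\f\in\sA$. By Lemma \ref{l:sig}, the loop $\Delta\big((110)^\f10(110)^\f\big)$ lies in $V_\be$. Hence $\K(m)\le\delta(m)$.
\end{proof}

\section{Open questions}\label{s7}

Theorem \ref{th:1} does not say that every coding in the list is needed.

\begin{question}
Which codings attain the minimum for some $m$, and on which intervals? Is $\K(m)<\K(2)$ for all $m<2$?
\end{question}

Whenever the infimum defining the relevant $\K_\Phi(m)$ is attained, $\K(m)$ is algebraic over $\mathbb Q(m)$. This happens for $m=3/2$, whereas $\K(2)$ is transcendental \cite{KL02}.

\begin{question}
Is $\K(m)$ algebraic for every rational $m\in(1,2)$? For which $m$ is $U_{\K(m)}$ uncountable?
\end{question}

For three letters, all critical sequences are built from the substitutions $L$, $M$ and $R$.

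\begin{question}
Does this remain true for alphabets with four or more letters, or do codings of exchanges of more than two intervals appear?
\end{question}

\end{document}
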